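# A Telescoping Proof of Talagrand's Convex Hull Inequality in Product Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talagrand's convex hull (or convex distance) inequality states that $\int\exp\frac14 f_c^2(A,x)\,dP(x)\le 1/P(A)$ for every subset $A$ of a product probability space. We prove it by adding up $N$ pointwise inequalities, one for each coordinate, whose error terms have mean zero. The argument needs no induction over sets, no Hölder inequality, no calculus lemma, no entropy and no coupling. The same sum gives Talagrand's sharpened inequality, with the original constants.

## Table of Contents

1. Introduction
2. Convex hull
   - 2.1 The basic result
   - 2.2 Sharpening
   - 2.3 Measurability

## 1. Introduction

Let $A$ be a subset of a product $\Omega^N$ of probability spaces, and let $p_i$ be the conditional probability of $A$ given the first $i$ coordinates. One of the first things one learns about a martingale is that its second moments increase:

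$$P(A)^2=\int p_0^2\,dP\le\int p_1^2\,dP\le\cdots\le\int p_N^2\,dP=P(A).\tag{1.1}$$

Comparing the two ends only tells us that $P(A)\le1$. We will show that, once suitable weights are inserted in (1.1), the same comparison gives

$$\int\exp\tfrac14f_c^2(A,x)\,dP(x)\le\frac1{P(A)}.\tag{1.2}$$

Here $f_c(A,x)$ is the convex distance from $x$ to $A$, whose definition is recalled in Section 2.1. Inequality (1.2) is Theorem 4.1.1 of Talagrand's memoir [T2], and most of the applications given there rest on it.

The weights are easy to describe. Let $F_i(x)$ be the integrand of (1.2), computed using only those points of $A$ whose first $i$ coordinates agree with those of $x$. Then $F_0$ is the function to be bounded, $F_N=1$ on $A$, and we will prove that

$$\int p_0^2F_0\,dP\le\int p_1^2F_1\,dP\le\cdots\le\int p_N^2F_N\,dP=P(A).\tag{1.3}$$

Since $p_0=P(A)$, this contains (1.2).

Let us review the earlier proofs. Talagrand's argument, which goes back to [T1], is an induction on $N$ over all sets. It bounds the distance to $A$ by a convex combination of the distances to a section and to the projection of $A$, and separates the two by Hölder's inequality. It then optimizes the combination through the calculus lemma

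$$\inf_{0\le\lambda\le1}r^{-\lambda}e^{(1-\lambda)^2/4}\le2-r\qquad(0\le r\le1),$$

and closes the induction with $x(2-x)\le1$. Maurey [Mau] runs this scheme for infimum convolutions of convex functions, with a short proof of the scalar inequality. Pollard [P] keeps the induction and Hölder's inequality, and replaces the calculus lemma by a concavity lemma and Jensen's inequality.

A second approach is due to Marton [Mar], and was sharpened by Dembo [D]. It constructs a coupling one coordinate at a time, and uses the chain rule for relative entropy together with an inequality of Pinsker type. See [M-R] for a recent account, and [B-L-S] for a recent extension on the discrete cube. A third approach is the entropy method of Boucheron, Lugosi and Massart [B-L-M], surveyed in [L]. It combines the tensorization of entropy with Herbst's differential inequality, and gives (1.2) with $1/10$ in place of $1/4$.

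The present proof also treats the coordinates one at a time, but the set $A$ stays fixed and the only operation performed on integrals is Fubini's theorem. Each step of (1.3) comes from one pointwise inequality, Lemma 2.1.2. That lemma uses the obtuse angle at the nearest point of a convex set, the bound $e^z\ge1+z$, and the positivity of squares.

Several ingredients are borrowed. The two ways of treating a coordinate, either matching it or giving it up, are Talagrand's section and projection. Using the optimizer in the definition of $f_c$ to control the effect of one coordinate is also the starting point of [B-L-M]. Summing pointwise inequalities with centered error terms is in the spirit of Burkholder's method [B]. What we believe to be new is the chain (1.3) and the linear inequality behind it.

## 2. Convex hull

### 2.1. The basic result

We consider a probability space $(\Omega,\Sigma,\mu)$, the measure $P=\mu^N$ on $\Omega^N$, and a measurable set $A\subset\Omega^N$ with $P(A)>0$. Nothing would change if the factors were different spaces. For $x\in\Omega^N$, let

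$$U(x)=\{s\in\{0,1\}^N\,;\ \text{some }y\in A\text{ satisfies }y_j=x_j\text{ whenever }s_j=0\}.$$

Then $f_c(A,x)$ is the Euclidean distance from the origin to the convex hull of $U(x)$.

The functions below depend on $x$ through $U(x)$, and we first argue as if they were measurable, as they are when $\Omega$ is finite. Section 2.3 removes this assumption. We use the conventions $\min\emptyset=\infty$ and $0\cdot\infty=0$.

**Theorem 2.1.1** (Talagrand). *We have*

$$\int\exp\tfrac14f_c^2(A,x)\,dP(x)\le\frac1{P(A)}.\tag{2.1.1}$$

*In particular, by Markov's inequality, $P(f_c(A,\cdot)\ge t)\le e^{-t^2/4}/P(A)$ for all $t\ge0$.*

Two properties of $U(x)$ are immediate from its definition.

**(a)** If $s\in U(x)$, then changing a $0$ of $s$ into a $1$ gives again a point of $U(x)$.

**(b)** Whether $s\in U(x)$ depends only on the coordinates $x_j$ for which $s_j=0$.

Omitting $x$ from the notation, we set

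$$\begin{aligned}
V_i&=\operatorname{conv}\{s\in U\,;\ s_1=\cdots=s_i=0\},&F_i&=\exp\tfrac14\min_{w\in V_i}|w|^2&&(0\le i\le N),\\
W_i&=\operatorname{conv}\{s\in U\,;\ s_1=\cdots=s_{i-1}=0,\ s_i=1\},&G_i&=\exp\tfrac14\min_{w\in W_i}(|w|^2-1)&&(1\le i\le N).
\end{aligned}$$

Thus $F_0$ is the integrand of (2.1.1), and $V_i$ and $W_i$ are subsets of $V_{i-1}$. By (a), we have $G_i\le F_i$, and $G_i$ is finite whenever $V_{i-1}\ne\emptyset$. By (b), *the function $G_i$ does not depend on $x_i$.*

Everything rests on the following lemma.

**Lemma 2.1.2.** *If $V_{i-1}\ne\emptyset$, then for every $r\ge0$,*

$$F_{i-1}\le r^2F_i+2(1-r)\,G_i.\tag{2.1.2}$$

*Proof.* If $r\ge1$, then since $G_i\le F_i$, the right-hand side is at least $(1+(r-1)^2)F_i\ge F_i\ge F_{i-1}$.

Suppose that $r\le1$. Let $v$ be the point of $V_{i-1}$ nearest to the origin, and write $v_i=2t$. Every $w\in V_{i-1}$ satisfies $\langle v,w-v\rangle\ge0$, so that

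$$|w|^2\ge|v|^2+|w-v|^2\ge|v|^2+(w_i-2t)^2.$$

We have $w_i=0$ on $V_i$ and $w_i=1$ on $W_i$. Hence

$$F_i\ge e^{t^2}F_{i-1}\ge(1+t^2)F_{i-1},\qquad G_i\ge e^{t^2-t}F_{i-1}\ge(1+t^2-t)F_{i-1}.$$

With $u=1-r\ge0$, the right-hand side of (2.1.2) is therefore at least $F_{i-1}$ times

$$(1-u)^2(1+t^2)+2u(1+t^2-t)=1+(u-t)^2+u^2t^2\ge1.\qquad\square$$

*Proof of Theorem 2.1.1.* Let $p_i(x)$ be the integral of $1_A$ over the last $N-i$ coordinates, the first $i$ being fixed at $x_1,\dots,x_i$. If $p_i(x)>0$, some point of $A$ begins with $x_1,\dots,x_i$. So:

**(c)** If $p_i(x)>0$, then $V_i(x)\ne\emptyset$.

Where $p_{i-1}>0$, we apply Lemma 2.1.2 with $r=p_i/p_{i-1}$ and get

$$p_{i-1}^2F_{i-1}\le p_i^2F_i-2p_{i-1}G_i\,(p_i-p_{i-1}).\tag{2.1.3}$$

This also holds, trivially, where $p_{i-1}=0$. All three terms are bounded, by (c).

The factor $p_{i-1}G_i$ does not depend on $x_i$, and $\int(p_i-p_{i-1})\,d\mu(x_i)=0$. So the last term of (2.1.3) has integral zero. Integrating and summing over $i$, we obtain

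$$P(A)^2\int F_0\,dP=\int p_0^2F_0\,dP\le\int p_N^2F_N\,dP=P(A),$$

because $p_N=1_A$ and $F_N=1$ on $A$. $\square$

**Comments.** 1) For $r\le1$, Lemma 2.1.2 is a linear counterpart of inequality (4.1.7) and Lemma 4.1.3 of [T2]. There, $r$ is the measure of a section divided by that of the projection, and the term coming from the projection is estimated by the induction hypothesis. Since (2.1.2) is linear and also holds for $r>1$, we can divide instead by the *average* measure of the sections. The term $G_i$ then cancels, and its integral never has to be estimated.

2) It is suggested in the introduction of [T2] that the martingale method cannot reach Theorem 2.1.1. We do use the martingale $(p_i)$, but the factor multiplying its $i$-th increment in (2.1.3) depends on the later coordinates $x_{i+1},\dots,x_N$. Under a product measure this is harmless, as long as the factor does not depend on $x_i$.

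### 2.2. Sharpening

Replacing $p_i^2$ by $p_i^{1+\alpha}$ gives the stronger Theorem 4.2.4 of [T2]. Fix $\alpha>0$, and for $0\le u\le1$ set

$$\xi(u)=\alpha(1-u)\log(1-u)-(1+\alpha-\alpha u)\log\frac{1+\alpha-\alpha u}{1+\alpha}.$$

We have $\xi(0)=\xi'(0)=0$ and $\xi(1)=\log(1+\alpha)$. Moreover, for $u<1$,

$$\xi''(u)=\frac{\alpha}{(1-u)(1+\alpha-\alpha u)}\ge\frac\alpha{1+\alpha}.$$

Thus $\xi$ is convex and $\xi(u)\ge\alpha u^2/(2+2\alpha)$. Let $f_\alpha(A,x)$ be the minimum of $\sum_j\xi(w_j)$ over the convex hull of $U(x)$.

**Theorem 2.2.1** (Talagrand). *We have*

$$\int\exp f_\alpha(A,x)\,dP(x)\le\frac1{P(A)^\alpha}.\tag{2.2.1}$$

*In particular, for all $t\ge0$,*

$$P(f_c(A,\cdot)\ge t)\le\frac1{P(A)^{\alpha}}\exp\Big(-\frac{\alpha t^2}{2(1+\alpha)}\Big).$$

We keep the sets $V_i$ and $W_i$, and in this section we put

$$F_i=\exp\min_{w\in V_i}\sum_j\xi(w_j),\qquad G_i=\exp\min_{w\in W_i}\sum_{j\ne i}\xi(w_j).$$

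As before, $G_i\le F_i$, the function $G_i$ is finite whenever $V_{i-1}\neq\emptyset$, and it does not depend on $x_i$.

**Lemma 2.2.2.** *If $V_{i-1}\ne\emptyset$, then for every $r\ge0$,*

$$F_{i-1}\le r^{1+\alpha}F_i+(1+\alpha)(1-r)\,G_i.\tag{2.2.2}$$

*Proof.* For $r=0$, this follows from $W_i\subset V_{i-1}$ and $e^{\xi(1)}=1+\alpha$. For $r>0$ we may assume that $F_i<\infty$. If $r\ge1$, the right-hand side is at least $(r^{1+\alpha}-(1+\alpha)(r-1))F_i\ge F_i\ge F_{i-1}$.

Suppose that $0<r<1$. Set $c=1+\alpha-\alpha r$, and define $u\in(0,1)$ by $1-u=r/c$. This choice comes from Lemma 4.2.1 of [T2]. Then $1+\alpha-\alpha u=(1+\alpha)/c$, and substitution gives

$$e^{\xi(u)}=c\,r^{\alpha(1-u)}.$$

Let $w\in V_i$ and $w'\in W_i$ be minimizers. The point $(1-u)w+uw'$ belongs to $V_{i-1}$, and its $i$-th coordinate is $u$. By the convexity of $\xi$ and the arithmetic-geometric mean inequality,

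$$F_{i-1}\le e^{\xi(u)}F_i^{1-u}G_i^u=c\,(r^\alpha F_i)^{1-u}G_i^u\le c(1-u)\,r^\alpha F_i+cu\,G_i.$$

Finally, $c(1-u)=r$ and $cu=(1+\alpha)(1-r)$. $\square$

*Proof of Theorem 2.2.1.* Taking $r=p_i/p_{i-1}$ where $p_{i-1}>0$, we get

$$p_{i-1}^{1+\alpha}F_{i-1}\le p_i^{1+\alpha}F_i-(1+\alpha)\,p_{i-1}^\alpha G_i\,(p_i-p_{i-1}),$$

and this is trivial where $p_{i-1}=0$. The last term again has integral zero. Summing over $i$ gives $P(A)^{1+\alpha}\int F_0\,dP\le P(A)$. $\square$

### 2.3. Measurability

On a general probability space, $f_c(A,\cdot)$ and $f_\alpha(A,\cdot)$ need not be measurable, and the theorems are to be read with upper integrals and outer probabilities. No approximation argument is needed for this. It suffices to make $U(x)$ slightly smaller.

For $J\subset\{1,\dots,N\}$, let $p_J(x)$ be the integral of $1_A$ over the coordinates outside $J$, those in $J$ being fixed as in $x$. This function is measurable by Fubini's theorem. Set

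$$U'(x)=\{s\in\{0,1\}^N\,;\ p_J(x)>0\text{ for every }J\subset\{j\,;\,s_j=0\}\}.$$

A section of positive measure is not empty, so $U'(x)\subset U(x)$. Each set $\{x\,;\,s\in U'(x)\}$ is measurable. Hence the functions $F_i$ and $G_i$ built from $U'$ are measurable, and the new $F_0$ dominates the old one.

Properties (a) and (b) clearly hold for $U'$. If $J\subset\{1,\dots,i\}$, then

$$\int_{\{p_J=0\}}p_i\,dP=\int_{\{p_J=0\}}p_J\,dP=0.$$

So at almost every $x$ with $p_i(x)>0$, we have $p_J(x)>0$ for all such $J$. This means that $U'(x)$ contains the vector made of $i$ zeros followed by $N-i$ ones. Thus (c) holds almost everywhere and, taking $i=N$, we have $F_N=1$ almost everywhere on $A$.

The proofs used nothing else about $U$. They therefore apply to $U'$, and show that the integrands of (2.1.1) and (2.2.1) have measurable majorants that satisfy the stated bounds.
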